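\documentclass[twoside,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbf{E}}

\begin{document}

\title{Improved Rounding Theorems for Generalized Min-Sum Set Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\em Generalized min-sum set cover} asks for an order of items that satisfies
many demands early on average, when each demand needs several of the items.
This note lowers the best approximation ratio for the problem from $4.509$ to
$4.35$. It also proves that the largest possible gain from {\em preemption}
is a factor of exactly $4$.

An instance has $n$ elements and sets $S_1,S_2,\ldots$ of elements. Set $S_j$
has an integer requirement $1\le k_j\le |S_j|$ and a weight $w_j>0$, and we
scale so that $\sum_j w_j=1$. In an {\em ordering} of the elements, the
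{\em cover time} $C_j$ is the position of the $k_j$th element of $S_j$. The
cost is $\sum_j w_jC_j$. In a {\em preemptive schedule}, each element is a
unit job that one machine may process in pieces, and $C_j$ is the time at
which the total processing given to the elements of $S_j$ reaches $k_j$.

Both of our results come from rounding one kind of object. A {\em fractional
schedule} consists of times $0=t_0<t_1<\cdots<t_q$ and of numbers
$x_v^i,y_j^i\in[0,1]$ that are nondecreasing in $i$, with $x^0_v=y^0_j=0$ and
$y_j^q=1$. It must respect the capacity,
$\sum_v (x_v^i-x_v^{i-1})\le t_i-t_{i-1}$, and the {\em knapsack-cover}
inequalities
\begin{equation}\label{eq:kc}
\sum_{v\in S_j\setminus F}x_v^i\;\ge\;(k_j-|F|)\,y_j^i
\qquad\mbox{for all $i$, $j$ and $F\subseteq S_j$.}
\end{equation}
Its remaining weight after step $i$ is $W_i=\sum_j w_j(1-y_j^i)$, and its
cost is $\sum_{i=1}^q (t_i-t_{i-1})W_{i-1}$. We may assume that $W_{q-1}>0$.
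Minimizing the cost with $t_i=i$ for $i\le n$ is the linear programming
relaxation of Bansal, Gupta and Krishnaswamy \cite{BGK}. It can be solved in
polynomial time, since for each size of $F$ the most violated inequality
(\ref{eq:kc}) removes the largest values $x_v^i$.

Feige, Lov\'asz and Tetali \cite{FLT} showed that when every $k_j=1$ the
greedy rule is a $4$-approximation, and that any smaller ratio is NP-hard.
The general problem is due to Azar, Gamzu and Yin \cite{AGY}. Ratios of $485$
\cite{BGK}, about $28$ \cite{SW} and $12.4$ \cite{ISZ} followed. For the last
of these, Im, Sviridenko and van der Zwaan showed that a preemptive schedule
can be converted to an ordering at a loss of a factor $6.2$. They conjectured
that the true factor is $2$.

Bansal, Batra, Farhadi and Tetali \cite{BBFT} reached $4.642$ with the
following construction. Let the clock be $u=\beta\ln t$. Each element
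accumulates credit at a rate equal to the fraction of it scheduled so far,
and it is chosen when its credit passes an independent uniform threshold.
Bhangale and Zhang \cite{BZ} recently sharpened the analysis to $4.509$. The
construction is weak on a set that needs many fully scheduled elements
together with one of many barely scheduled ones. Such a set waits for the
larger of $1$ and an exponential variable of mean $1$, whereas a set with
$k_j=1$ waits only for the exponential.

We keep the thresholds of \cite{BBFT} and change two things. The first change
resembles an idea that Aslam, Rasala, Stein and Young \cite{ARSY} introduced for
bicriteria scheduling: treat a normalized schedule as a probability
distribution, and bound the worst distribution by a dual solution of an
infinite linear program. We read the clock off that distribution, so that its
tail is at most exponential whatever the instance. The second change gives
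each element a breakpoint, at which we stop waiting for its threshold and
simply take it. With these breakpoints, every set behaves on average at least
as well as one with $k_j=1$.

Here are the details. Fix $\beta>1$ and put $u_i=\beta\ln(1/W_{i-1})$ for
$1\le i\le q$, so that $u_1=0$. Put $u_{q+1}=\infty$. Let $x_v(u)=x_v^i$ and
$y_j(u)=y_j^i$ for $u_i\le u<u_{i+1}$, and let both vanish for $u<0$. Then
$y_j$ is the distribution function of a random variable $T_j\ge0$. For
$u_i\le s<u_{i+1}$ the remaining weight is $W_i=e^{-u_{i+1}/\beta}$, and so
\begin{equation}\label{eq:dom}
\sum_j w_j\Pr[T_j>s]\;\le\;e^{-s/\beta}\qquad\mbox{for all $s\ge0$.}
\end{equation}
Define the {\em credit} and the {\em lookahead} of element $v$ by
\[
z_v(u)=\int_{-\infty}^u x_v(s)\,ds,\qquad
\ell_v(u)=\int_u^\infty e^{u-s}x_v(s)\,ds .
\]
The sum $z_v+\ell_v$ has derivative $\ell_v$. Unless $x_v$ is identically
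zero, there is therefore a unique {\em breakpoint} $d_v$ with
\begin{equation}\label{eq:break}
z_v(d_v)+\ell_v(d_v)=1 ,
\end{equation}
and $d_v\ge0$ because $x_v\le1$. If $x_v$ is identically zero, put
$d_v=\infty$.

The rounding draws independent uniform thresholds $\alpha_v\in(0,1]$. Let
$U_v$ be the smaller of $d_v$ and the first time at which $z_v$ reaches
$\alpha_v$. We output the elements in order of $U_v$, breaking ties by a
fixed rule. Thus $U_v$ has density $x_v$ before $d_v$, and an atom of mass
$\ell_v(d_v)$ at $d_v$. Let $R_j$ be the $k_j$th smallest of the values
$U_v$, $v\in S_j$. It is finite, since by (\ref{eq:kc}) at least $k_j$
elements of $S_j$ have $x_v^q>0$.

We charge each element for the weight that it delays. Let
$\Phi(u)=\sum_j w_j\Pr[R_j\ge u]$, and define the {\em price}
\[
P(r,d)=\begin{cases}
\int_r^d\Phi(u)\,du+\Phi(d) & \mbox{if } r\le d,\\[2pt]
e^{d-r}\,\Phi(d) & \mbox{if } r>d.
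\end{cases}
\]

\begin{lemma}\label{lem:charge}
If $P(u_i,d)\le\pi_i$ for all $i$ and all $d\ge0$, then the expected cost of
the ordering is at most $1+\sum_i (t_i-t_{i-1})\pi_i$.
\end{lemma}

\begin{proof}
The cover time $C_j$ is one more than the number of elements that precede the
$k_j$th element of $S_j$. Condition on $U_v=u$. If $v\notin S_j$ is such an
element, then at most $k_j-1$ elements of $S_j$ have times below $u$. If
$v\in S_j$ is such an element, then at most $k_j-2$ other elements of $S_j$
do. Either event has probability at most $\Pr[R_j\ge u]$. Elements with
$U_v=\infty$ are never counted. Hence the expected cost is at most
$1+\sum_v\E\,\Phi(U_v)$, summed over the elements with $d_v<\infty$. Writing
$x_v$ as a sum of its jumps,
\[
\E\,\Phi(U_v)=\int_{-\infty}^{d_v}x_v\Phi\,du+\ell_v(d_v)\Phi(d_v)
=\sum_i (x_v^i-x_v^{i-1})\,P(u_i,d_v).
\]
Now sum over $v$ and use the capacity constraint.
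\end{proof}

The price has two terms, and the next two lemmas bound them set by set. Write
$a^+=\max(a,0)$, and let
\[
K(a)=\begin{cases}1+a & \mbox{if } a\ge0,\\ e^a & \mbox{if } a<0.\end{cases}
\]
This convex function is the mean of $(a+\xi)^+$ for an exponential variable
$\xi$ of mean $1$. The inequality $h\le G$ in the next proof is a form of the
``new better than used in expectation'' property of reliability theory
\cite{BP}.

\begin{lemma}\label{lem:mean}
For every $j$ and all reals $r\le\tau$,
\[
\E\,(\min(R_j,\tau)-r)^+\;\le\;K\bigl(\E\min(T_j,\tau)-r\bigr).
\]
\end{lemma}

\begin{proof}
We drop the index $j$ and consider only the elements of $S$. Let
$Z(u)=\int_{-\infty}^u y=\E(u-T)^+$ and $\mu=\E\min(T,\tau)=\tau-Z(\tau)$.
For $u\le\tau$ put $m(u)=\mu+Z(u)$, with $m(-\infty)=\mu$. The function $m$
is continuous and nondecreasing, and $m(\tau)=\tau$. Since $y\le1$, we also
have $m(u)\ge u$.

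For the analysis only, we move the breakpoints earlier. Let $c_v=-\infty$ if
$d_v\le\mu$. Let $c_v$ be the least $u$ with $m(u)=d_v$ if
$\mu<d_v\le\tau$. Let $c_v=d_v$ otherwise. In every case $c_v\le d_v$.
Define $\hat U_v$ and $\hat R$ like $U_v$ and $R$, with the same thresholds
but with $c_v$ in place of $d_v$. Put $Y=m(\min(\hat R,\tau))$. If
$\hat U_v\le u\le\tau$, then $U_v\le u$ or $d_v\le m(u)$, and in both cases
$U_v\le m(u)$. Consequently
\[
\min(R,\tau)\le Y\qquad\mbox{and}\qquad\min(\hat R,\tau)\le Y\le\tau .
\]
For $t\le\tau$ let
\[
G(t)=\Pr[\hat R>t],\qquad h(t)=\int_t^\tau G(u)y(u)\,du=\E\,(Y-m(t))^+ .
\]

Suppose that $h\le G$ throughout $[t,\tau]$. We claim that then
\begin{equation}\label{eq:resid}
\E\bigl[(Y-s)^+\,\mathbf 1_{\hat R>t}\bigr]\;\le\;G(t)\,K(m(t)-s)
\qquad\mbox{for all real $s$.}
\end{equation}
Indeed, $h'=-Gy\le-hy$ almost everywhere, so $he^{Z}$ is nonincreasing on
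$[t,\tau]$. If $m(t)\le s\le\tau$, choose $t'\in[t,\tau]$ with $m(t')=s$. The
left side of (\ref{eq:resid}) is then at most $h(t')\le G(t)e^{m(t)-s}$. If
$s>\tau$, it is zero. If $s<m(t)$, it is at most $G(t)(m(t)-s)+h(t)$. This
proves the claim.

We now prove that $h(t)\le G(t)$ for every $t\le\tau$, by induction on the
number of elements with $t<c_v\le\tau$. Let $F=\{v:c_v\le t\}$. If
$|F|\ge k$, then $G$ and $h$ vanish on $[t,\tau]$, so assume that $|F|<k$.
Sort the elements by $\hat U_v$, breaking ties by a fixed rule. Let $N$ be
the number of the first $k$ elements that have $t<\hat U_v\le\tau$. This
number is zero when $\hat R\le t$, and it is never more than $k-|F|$. So
\begin{equation}\label{eq:upper}
\E N\le (k-|F|)\,G(t).
\end{equation}

Given $\hat U_v=u$, element $v$ is among the first $k$ whenever fewer than
$k$ other elements have times at most $u$. This has probability at least
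$G(u)$. Hence an element $v\notin F$ with $c_v>\tau$ contributes at least
$\int_t^\tau Gx_v$ to $\E N$. An element with $t<c_v\le\tau$ contributes at
least
\[
\int_t^{c_v}Gx_v\;+\;G(c_v)\,(1-z_v(c_v)).
\]
For such an element $m(c_v)=d_v$, and by induction (\ref{eq:resid}) holds at
time $c_v$. Put $s_i=\max(u_i,c_v)$. Then
\begin{align*}
\int_{c_v}^\tau Gx_v
&=\sum_i (x_v^i-x_v^{i-1})\,\E\,(\min(\hat R,\tau)-s_i)^+\\
&\le G(c_v)\sum_i (x_v^i-x_v^{i-1})\,K(d_v-s_i)\\
&=G(c_v)\int_{c_v}^\infty x_v(u)\min(1,e^{d_v-u})\,du\\
&=G(c_v)\,\bigl(z_v(d_v)-z_v(c_v)+\ell_v(d_v)\bigr)
\;=\;G(c_v)\,(1-z_v(c_v)),
\end{align*}
where the last step is (\ref{eq:break}). So every $v\notin F$ contributes at
least $\int_t^\tau Gx_v$. By (\ref{eq:kc}),
\[
\E N\ge\int_t^\tau G\sum_{v\notin F}x_v\;\ge\;(k-|F|)\,h(t).
\]
Comparison with (\ref{eq:upper}) completes the induction.

Finally, take $t<\min(0,\tau)$, so that $m(t)=\mu$. On the event
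$\hat R\le t$ we have $(Y-r)^+=(\mu-r)^+\le K(\mu-r)$. Together with
(\ref{eq:resid}), this gives $\E(Y-r)^+\le K(\mu-r)$.
\end{proof}

For the second term of the price, let $b=2.7$ and
$\lambda=(1-e^{-b})/(b-1)=0.5487\ldots$, and define
\[
g(\zeta)=\begin{cases}1-\lambda(\zeta-1) & \mbox{if } 0\le\zeta\le b,\\
e^{-\zeta} & \mbox{if } \zeta\ge b.\end{cases}
\]
This function is continuous, positive, decreasing and convex.

\begin{lemma}\label{lem:tail}
For every $j$ and every real $\tau$,
$\ \Pr[R_j\ge\tau]\le g\bigl(\E(\tau-T_j)^+\bigr)$.
\end{lemma}

\begin{proof}
Let $\zeta=\E(\tau-T_j)^+$. We may assume that $\zeta>1$, since otherwise
$g(\zeta)\ge1$. Let $F=\{v\in S_j:z_v(\tau)\ge1\}$. Every $v\in F$ has
$d_v<\tau$, so we may also assume that $k=k_j-|F|\ge1$. Each other element of
$S_j$ has $U_v<\tau$ with probability at least $z_v(\tau)$. Integrating
(\ref{eq:kc}) shows that these values sum to at least $k\zeta$. It therefore
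suffices to bound $p=\Pr[N\le k-1]$, where $N$ is a sum of independent
Bernoulli variables with $\E N=k\zeta$.

The variance of $N$ is at most $k\zeta$, and
$(k(\zeta-1)+1)^2\ge4k(\zeta-1)$. Cantelli's inequality thus gives
$p\le\zeta/(5\zeta-4)$. This bound is convex in $\zeta$. It equals $g$ at
$\zeta=1$, and at $\zeta=2.1$ it is below $0.33$, while $g(2.1)>0.39$. This
settles the range $1<\zeta\le2.1$.

Now let $\zeta\ge2.1$. If $k=1$, then $p\le e^{-\zeta}$. If $k\ge2$, then
\[
p\le5^{k-1}\,\E\,5^{-N}\le\tfrac15\bigl(5e^{-0.8\zeta}\bigr)^k
\le5e^{-1.6\zeta},
\]
because $5e^{-0.8\zeta}<1$. The convex function
$\max(e^{-\zeta},5e^{-1.6\zeta})$ is below $0.18$ at $\zeta=2.1$, and it
equals $e^{-\zeta}$ for $\zeta\ge b$. Hence it is at most $g$ on
$[2.1,\infty)$.
\end{proof}

The structure of the sets has now disappeared from the problem. By the last
two lemmas, for $r\le d$ the price $P(r,d)$ is at most
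\begin{equation}\label{eq:lp}
\max\ \sum_j w_j\Bigl[K\bigl(\E\min(T_j,d)-r\bigr)
+g\bigl(\E(d-T_j)^+\bigr)\Bigr],
\end{equation}
where the maximum ranges over all weighted families of distributions that
satisfy (\ref{eq:dom}). This is a linear program with one variable for each
distribution. Bounding its value gives our main result.

\begin{theorem}\label{thm:main}
With $\beta=2.79$, the rounding turns any fractional schedule of cost $C$
into an ordering of expected cost at most $1+\frac{\beta^2}{\beta-1}\,C$,
where $\frac{\beta^2}{\beta-1}<4.349$.
\end{theorem}

\begin{proof}
Let $\nu$ be the measure on the real line with density
$e^{-s/\beta}/\beta$. By (\ref{eq:dom}), every nonnegative nondecreasing
function $\kappa$ satisfies
\begin{equation}\label{eq:dual}
\sum_j w_j\,\E\,\kappa(T_j)\;\le\;\int_0^\infty\kappa\,d\nu
\;\le\;\int_{-\infty}^\infty\kappa\,d\nu .
\end{equation}
Our dual solution for (\ref{eq:lp}) is
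\[
\kappa(s)=K(\min(s,d)-r)+g((d-s)^+).
\]
It is positive and nondecreasing. Since $K$ and $g$ are convex, Jensen's
inequality shows that the bracket in (\ref{eq:lp}) is at most
$\E\,\kappa(T_j)$. Direct integration over the real line gives
\begin{align*}
\int K(\min(s,d)-r)\,d\nu
&=\frac{\beta^2}{\beta-1}\,e^{-r/\beta}-\beta e^{-d/\beta},\\
\int g((d-s)^+)\,d\nu
&=e^{-d/\beta}\int_0^\infty -g'(\zeta)\,e^{\zeta/\beta}\,d\zeta
=\beta e^{-d/\beta}\Bigl[\lambda(e^{b/\beta}-1)
+\frac{e^{b/\beta-b}}{\beta-1}\Bigr].
\end{align*}
For $\beta=2.79$ we have $e^{b/\beta}<2.633$, and the last bracket is less
than $0.897+0.099<1$. Therefore
\begin{equation}\label{eq:price}
P(r,d)\le\frac{\beta^2}{\beta-1}\,e^{-r/\beta}
\end{equation}
whenever $r\le d$. The same bound holds for $r>d$, because then
$P(r,d)=e^{d-r}P(d,d)$ and $\beta>1$. Since $e^{-u_i/\beta}=W_{i-1}$,
Lemma~\ref{lem:charge} finishes the proof.
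\end{proof}

\begin{corollary}
Generalized min-sum set cover has a randomized polynomial-time algorithm
whose expected cost is at most $4.35$ times the optimum of the knapsack-cover
relaxation, and hence at most $4.35$ times the cost of the best ordering.
\end{corollary}

\begin{proof}
Solve the relaxation, and let $C$ be its value. Split each step into two
halves, interpolating $x$ and $y$ linearly. The result is a fractional
schedule of cost $C-\frac14\sum_i(W_{i-1}-W_i)=C-\frac14$. Round this
schedule. Since $1+\rho(C-\frac14)\le\rho C$ for every $\rho\ge4$, the
additive term in Theorem~\ref{thm:main} disappears.

It remains to deal with precision. Suppose that we sort by values that are
within $\eta=10^{-4}$ of the $U_v$. The proof of Lemma~\ref{lem:charge} then
applies with $\Phi(u-2\eta)$ in place of $\Phi(u)$, and hence with prices
$P(r-2\eta,d-2\eta)$. Inequality (\ref{eq:price}) holds for all real
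arguments, so the ratio grows by at most a factor $e^{2\eta/\beta}$ and stays
below $4.35$. Such values can be found by bisection from polynomially many
bits of each $\alpha_v$. Indeed, the fractional schedule has polynomial bit
size, the nonzero slopes of $z_v$ are among the $x_v^i$, and $z_v+\ell_v$ has
slope at least $x_v^qe^{-u_q}$ on $[0,\infty)$.
\end{proof}

The same rounding determines the value of preemption. In a preemptive
schedule each $T_j$ is a constant, so Jensen's inequality is not needed and a
smaller dual solution is available. The matching instances are in the spirit
of the tight examples for $k_j=1$ in \cite{FLT}. They show that the
conjectured factor of $2$ in \cite{ISZ} is false.

\begin{theorem}\label{thm:pre}
For every preemptive schedule of cost $C$ there is an ordering of cost at
most $4C$. No constant smaller than $4$ has this property, even when every
$k_j=1$.
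\end{theorem}

\begin{proof}
Let $t_1<\cdots<t_q$ be the distinct cover times of the preemptive schedule,
and note that $t_1\ge1$. Let $x_v^i$ be the processing that $v$ has received
by time $t_i$, and let $y_j^i$ indicate whether $C_j\le t_i$. Since
$x_v^i\le1$, this is a fractional schedule, and its cost is $C$. Round it
with $\beta=2$.

Let $0\le r\le d$ and $g_1=\min(1,g)$. By Lemmas~\ref{lem:mean} and
\ref{lem:tail}, and by the trivial bound $d-r+1$, we have
$P(r,d)\le\sum_j w_j\kappa(T_j)$ for the nondecreasing function
\[
\kappa(s)=\min\bigl\{\,d-r+1,\ \ K(\min(s,d)-r)+g_1((d-s)^+)\,\bigr\}.
\]
For $s\ge d$ we have $\kappa(s)\le K(s-r)-(s-d)$. For $s<d$ we have
$\kappa(s)\le K(s-r)+g_1(d-s)$. The first correction outweighs the second,
because $\int_d^\infty(s-d)\,d\nu=2e^{-d/2}$, while
\[
\int_{-\infty}^d g_1(d-s)\,d\nu
=e^{-d/2}\bigl[2\lambda(e^{b/2}-e^{1/2})+2e^{-b/2}-1\bigr]
<1.95\,e^{-d/2}.
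\]
By (\ref{eq:dual}), therefore, $P(r,d)\le\int_0^\infty K(s-r)\,d\nu$. This
integral is at most $4e^{-r/2}$, and for $r=0$ it equals $3$. As before, the
bound $4e^{-r/2}$ extends to $r>d\ge0$. So Lemma~\ref{lem:charge} applies
with $\pi_1=3$ and $\pi_i=4W_{i-1}$ for $i\ge2$. The expected cost is at most
$1+4C-t_1\le4C$.

For the lower bound, take positive integers $c$ and $N$, and put $a=2cN$ and
$M=(c+2)a$. There are $N$ disjoint groups of $M$ elements each. Every
$a$-element subset of group $i$ is a set with requirement $1$, and these sets
share equally a total weight of $1/i^2$. (We leave the weights unnormalized.)
A preemptive schedule can treat the groups in turn, giving each element $1/a$
units of processing. It covers the sets of group $i$ by time $(c+2)i$, so it
costs at most $(c+2)H_N$, where $H_N=\sum_{i\le N}1/i$.

Now consider any ordering. After $p_i\le a$ elements of group $i$ have been
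chosen, the uncovered fraction of its sets is
\[
\prod_{l=0}^{p_i-1}\Bigl(1-\frac{a}{M-l}\Bigr)
\;\ge\;\Bigl(1-\frac1{c+1}\Bigr)^{p_i}\;\ge\;e^{-p_i/c}.
\]
Fix an integer $1\le L\le N$. The minimum of $e^{-p/c}/i^2+p/(cL^2)$ over
$p\ge0$ is $(1+2\ln(L/i))/L^2$ if $i\le L$, and is $1/i^2$ if $i>L$. Also
$\sum_{i\le L}\ln(L/i)\ge L-1-\frac12\ln L$ by Stirling's bound. So after any
$p\le2cL$ elements have been chosen, the uncovered weight is at least
\[
\frac{3L-2-\ln L}{L^2}+\sum_{i=L+1}^N\frac1{i^2}-\frac2L
\;\ge\;\frac1L+\frac1{L+1}-\frac{2+\ln L}{L^2}-\frac1{N+1}.
\]
The cost of the ordering is the sum of the uncovered weights over all
$p\ge0$. Apply the bound to the $2c$ values of $p$ in $(2c(L-1),2cL]$, and
sum over $L$. The cost is at least $2c\,(2H_N-O(1))$, with an absolute
implied constant. The ratio of this bound to $(c+2)H_N$ tends to $4$ as $c$
and $N$ grow.
\end{proof}

We have not reached the approximation ratio $4$, and whether it can be
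attained remains open. The two proofs locate what is missing. The factor
$\beta^2/(\beta-1)$ equals $4$ at $\beta=2$, and that choice works when each
set is completed at a single time. We need a larger $\beta$ only to pay for
the atom at a breakpoint when the completion of sets is spread over time.

\end{document}
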